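\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Zset{{\mathbb Z}}
\def\Hscr{{\cal H}}
\def\Sscr{{\cal S}}
\def\bd{{\rm bd}}

\begin{document}

\title{Packing cuts and metrics in a planar graph\\ with four or more holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a planar graph of size $n$ with nonnegative integer edge lengths in
which all cycles have even length, and let $k$ of its faces be called holes. We
look for an integer packing of metrics that realizes the distances on every
hole. A strongly polynomial algorithm was known for $k\le3$. We give a
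combinatorial algorithm for $k\le4$ that runs in $O(n^2\log n)$ time and uses
cuts, (2,3)-metrics and at most one metric generated by a planar graph with
four faces. For arbitrary $k$, we show that it suffices to add to cuts one
metric generated by a product of $k(k-1)$ cycles, and we find such a packing in
$O(k^2n^2)$ time.
\end{abstract}

\section{Introduction}\label{sec:intr}

Packing problems for cuts and metrics are the polar counterparts of multiflow
demand problems; see~\cite[Part~VII]{book}. We study the one that corresponds
to planar multiflows with demands on prescribed faces.

An \emph{instance} consists of a connected graph $G=(V,E)$ drawn on the sphere,
edge lengths $\ell:E\to\Zset_{\ge0}$, and a set $\Hscr$ of faces, called
\emph{holes}. Parallel edges are allowed. Throughout, $\ell$ is
\emph{cyclically even}, that is, all cycles have even length. We put
$n:=|V|+|E|$ and $k:=|\Hscr|$, and denote by $d(xy)$ the distance between $x$
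and $y$ in $(G,\ell)$. The boundary of a face $F$ is $\bd(F)$, and its vertex
set is $V_F$. Two vertices of the same hole form a \emph{terminal pair}. The
problem is as follows.

\begin{description}
\item[PMP:] Find metrics $m_1,\dots,m_r$ on $V$ from a given class, and
weights $\lambda_1,\dots,\lambda_r\in\Zset_{\ge0}$, such that
\begin{align}
\textstyle\sum_i\lambda_im_i(e)&\le\ell(e)&&\text{for all }e\in E;\label{eq:P1}\\
\textstyle\sum_i\lambda_im_i(st)&=d(st)&&\text{for all terminal pairs }st.\label{eq:P2}
\end{align}
\end{description}

Metrics may vanish on distinct points. A graph $K$ with unit edge lengths and a
map $\gamma:V\to V(K)$ \emph{generate} the metric
$m(xy)={\rm dist}_K(\gamma(x)\gamma(y))$. It is called a \emph{cut-metric} if
$K=K_2$, a \emph{(2,3)-metric} if $K=K_{2,3}$, and a \emph{$4f$-metric} if $K$
is planar with four faces. The following existence results are known.

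\begin{numitem}
Cut-metrics suffice for $k=1$ (Hurkens, Schrijver and Tardos~\cite{HST}) and
for $k=2$ (Schrijver~\cite{S89}).
\end{numitem}
\begin{numitem}
Cut- and (2,3)-metrics suffice for $k=3$, and together with $4f$-metrics they
suffice for $k=4$ (Karzanov~\cite{K94}).
\end{numitem}

Karzanov gave strongly polynomial algorithms for $k\le2$ in~\cite{K90} and for
$k=3$ in~\cite{K18}. The degree of the polynomial is not estimated
in~\cite{K18}. We know of no strongly polynomial algorithm for $k=4$. From five
holes on, the unavoidable metrics become much more complicated
(see~\cite[Sect.~4]{K94} and~\cite[Sect.~1]{BK}), and we know of no earlier
sufficient class with a bounded description. For arbitrary $k$, fractional
packings of cuts achieve~\eqref{eq:P2} up to a constant factor~\cite{Ku}; here
we insist on equality.

Our first result extends the theorem of~\cite{K18} to four holes and gives a
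nearly quadratic time bound.

\begin{theorem}\label{tm:four}
For $k\le4$, a solution to PMP with $O(n\log n)$ metrics can be found in
$O(n^2\log n)$ time. It consists of cut- and (2,3)-metrics and, only if $k=4$,
at most one $4f$-metric.
\end{theorem}

For $k=3$ this is optimal up to the logarithm, provided that each metric is
listed by its map $\gamma$. Indeed, if $\ell\equiv1$ and some terminal pair is
at distance $\Omega(n)$, then every nonzero metric has weight at most 1, so
$\Omega(n)$ metrics are needed.

Our second result covers any number of holes. A metric is \emph{circular} if it
is generated by the cycle $\Zset/2a\Zset$ for some $a\ge1$ (this is $K_2$ when
$a=1$). A metric is \emph{$k$-toroidal} if it equals
$\max\{\rho_1,\dots,\rho_k\}$, where each $\rho_i$ is a sum of at most $k-1$
circular metrics. Such a metric is generated by a strong product of $k$
Cartesian products of cycles. Thus its generating graph is specified by at most
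$k(k-1)$ integers, whatever the size of $G$.

\begin{theorem}\label{tm:any}
For every $k$, PMP has a solution formed by $O(kn)$ cut-metrics and one
$k$-toroidal metric of weight 1. It can be found in $O(k^2n^2)$ time.
\end{theorem}

By linear programming duality, it follows that a fractional multiflow problem
with demands on $k$ holes is solvable if and only if the metric inequalities
hold for all cut-metrics and $k$-toroidal metrics. We do not claim that this
class is minimal.

Time bounds count arithmetic operations and comparisons. All numbers that occur
are bounded by $\ell(E)$ times a polynomial in $n$, so both algorithms are
strongly polynomial. Long paths and cycles in generating graphs are given by
their lengths, and residues by integer representatives.

Several ideas come from~\cite{K18}: reductions by cuts, shortening edges until
they are tight, replacing triangles by stars, and selecting cuts from the
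solution of an auxiliary problem with one or two holes. In particular, our
Reduction~II is related to Reduction~III there. The study of shortest paths
that cross at a face goes back to the existence proofs in~\cite{S89,K94}. We
do not use those existence theorems or the earlier algorithms.

Section~\ref{sec:init} gives all inner faces a special form, and
Section~\ref{sec:good} collects tools for reductions by cuts.
Section~\ref{sec:redI} proves Theorem~\ref{tm:any} and derives a quadratic
algorithm for two holes. In Sections~\ref{sec:redII} and~\ref{sec:elim}, a
constant number of calls to that algorithm removes a constant fraction of the
inner faces. Section~\ref{sec:final} treats graphs without inner faces.

\section{Initial reductions}\label{sec:init}

We use the following terminology and conventions.

1) A path has no repeated vertices, while a walk may have them. An \emph{ear}
of a subgraph is a path that meets it exactly in its two ends. Faces are open
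regions, and those that are not holes are \emph{inner}. Two parallel edges
count as a 2-connected graph. In a 2-connected graph every face is bounded by a
cycle.

2) An \emph{$H$-geodesic} is a shortest walk between two vertices of the hole
$H$, and a \emph{geodesic} is an $H$-geodesic for some $H$. An edge is
\emph{tight} if it lies on a geodesic. Shortest paths from one vertex of a
planar graph are found in $O(n)$ time~\cite{HKRS}.

3) For $X\subset V$, let $\delta X$ be the set of edges between $X$ and $V-X$,
and let $m_X$ be the corresponding cut-metric. The cut is \emph{simple} if both
$X$ and $V-X$ induce connected subgraphs. It is then a cycle of the dual graph,
and we say that it \emph{visits} the faces on this cycle.

4) Under~\eqref{eq:P1}, the inequality $\le$ in~\eqref{eq:P2} is automatic. We
often replace an instance by another one, using a map of vertices that sends
the ends of each edge $e$ to vertices at distance at most $\ell(e)$, and each
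terminal pair to a pair on the corresponding hole at the same distance. A
solution of the new instance then pulls back to the old one. We store the
composition of these maps, so pulling back a cut takes $O(n)$ time.

5) A circular metric given by $\varphi:V\to\Zset/2a\Zset$ is the sum of the
cut-metrics of the sets $\varphi^{-1}\{i,\dots,i+a-1\}$, $i=1,\dots,a$. Each
vertex changes sides at most once in this sequence. Hence the metric is an
integer combination of $O(n)$ cut-metrics, found in $O(n^2)$ time from the
residues $\varphi(v)$.

\medskip
Two operations will be used repeatedly.

\begin{description}
\item[(OP1) Cleaning.] Contract the edges of length zero and split the graph
into blocks.
\end{description}

For a block $D$, let $\pi_D$ be the map that contracts everything outside $D$.
Then $d(xy)=\sum_Dd(\pi_D(x)\pi_D(y))$. The boundary of each face of $D$ is the
image of the boundary walk of one face of $G$, its \emph{parent}. The holes of
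$D$ are the children of holes, and a hole with no child in $D$ is mapped to a
single vertex. So geodesics are mapped to geodesics or points, and it suffices
to solve PMP in each block.

Loops and blocks without holes are discarded. A bridge $e$ on a hole gives one
cut of weight $\ell(e)$. The other blocks are \emph{clean}, meaning 2-connected
with positive lengths. Since any block lies in one face of any other block,
\begin{numitem}\label{eq:blocks}
at most one face of $G$ has children in both of two given blocks.
\end{numitem}

For vertices $x,y$, define
\[
\theta(xy):=\max\{d(st)-d(sx)-d(yt)\colon (s,t)\text{ an ordered terminal pair}\}.
\]
This number is at most $d(xy)$ and has the same parity.

\begin{description}
\item[(OP2) Tightening an edge $e=xy$.] Lower $\ell(e)$ to the least
nonnegative integer that is at least $\theta(xy)$ and has the same parity.
\end{description}

This preserves cyclic evenness, the distances of terminal pairs, and all
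geodesics. If $\theta(xy)\ge0$, then $e$ becomes tight. Otherwise its new
length is 0 or 1.

\begin{lemma}\label{lm:theta}
If $G$ is 2-connected and the distances of all terminal pairs are known, then
$\theta(xy)$ and a pair attaining it can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
Compute the distances from $x$ and from $y$. Let $s_1,\dots,s_N$ be the
boundary cycle of a hole, with indices modulo $N$. For $1\le i\le N$ and
$1\le j\le2N$, put
\[
M_{ij}:=d(s_is_j)-d(s_ix)-d(ys_j)-2\ell(E)\max\{0,\,i-j,\,j-i-N\}.
\]
All ordered pairs of the hole occur with zero penalty, so $\max M_{ij}$ is the
contribution of this hole to $\theta(xy)$. We claim that
$M_{ij}+M_{i+1,j+1}\ge M_{i,j+1}+M_{i+1,j}$. For $j-i\notin\{0,N\}$ this holds
because shortest $s_i$--$s_j$ and $s_{i+1}$--$s_{j+1}$ paths meet. For
$j-i\in\{0,N\}$ the penalty compensates for the deficit $2d(s_is_{i+1})$. The
row maxima of such a matrix are found in $O(N)$ time~\cite{SMAWK}.
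\end{proof}

\noindent\textbf{Definition.} An inner face $F$ is a \emph{spindle} if its
boundary walk splits into two $p$--$q$ walks $A$ and $B$ that both extend to
geodesics between the same terminal pair $st$. We call $p,q$ the \emph{poles},
$A,B$ the \emph{sides}, and a chosen hole containing $s,t$ the \emph{owner} of
$F$. An instance is \emph{regular} if
\begin{description}
\item[(C1)] every edge is tight, and
\item[(C2)] every inner face is a spindle.
\end{description}

Cleaning preserves regularity, with poles mapped to poles. In a clean regular
instance, Lemma~\ref{lm:theta} applied to $pq$ finds $s,t$ and an owner.
Attaching shortest $s$--$p$ and $q$--$t$ paths to $A$ and $B$ gives two
geodesics $P_A,P_B$, the \emph{witnesses} of $F$. They are paths, since all
lengths are positive.

\begin{prop}\label{pr:regular}
In $O(n^2)$ time, PMP reduces to clean regular instances of total size $O(n)$.
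The reduction outputs $O(n)$ cuts.
\end{prop}
\begin{proof}
Clean the instance. Triangulate the inner faces that have more than three
edges, giving each chord $xy$ the length $d(xy)$. Tighten all edges one by one,
and clean again. Now every edge is a shortest path, and it is tight if it has
length at least 2 or lies on a hole. Remove inner digons by deleting one of
their two equally long edges; a block that shrinks to one edge is treated as a
bridge.

All inner faces are now triangles. Let $xyz$ be one with $\ell(xy)=1$. By
parity and the triangle inequality we may assume $\ell(zx)=\ell(zy)+1\ge2$. A
geodesic through $zx$ can be rerouted via $y$, so $xy$ is tight. Hence (C1)
holds.

Place a new vertex in each inner triangle $xyz$. Join it to $x$ by an edge of
length $(\ell(xy)+\ell(xz)-\ell(yz))/2$, and similarly to $y$ and $z$. Delete
the old edges that lie on no hole. Distances between old vertices do not
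change. Each inner face is now bounded by two paths of length $\ell(pq)$
between the ends of an old edge $pq$. So the instance is regular, and it
remains to clean it.
\end{proof}

\section{Good reductions and the one-hole case}\label{sec:good}

Let $\Sscr\subseteq\Hscr$. Given a cut $\delta X$ with a positive integer
weight $\lambda$, define $\ell'(e):=\ell(e)-\lambda m_X(e)$, and let $d'$ be
the distance for $\ell'$.

\medskip\noindent\textbf{Definitions.} The weighted cut is
\emph{$\Sscr$-reducible} if $\ell'\ge0$ and $d'(st)=d(st)-\lambda m_X(st)$ for
all terminal pairs of the holes in $\Sscr$. If $\Sscr=\Hscr$, passing from
$\ell$ to $\ell'$ is a \emph{good reduction}. An \emph{$\Sscr$-packing} is a
solution to PMP for $(G,\ell,\Sscr)$ that consists of cuts.
\medskip

After a good reduction the lengths remain cyclically even. Adding
$\lambda m_X$ to a solution for $\ell'$ gives a solution for $\ell$. The next
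two facts follow directly from the definitions.

\begin{numitem}\label{eq:once}
An $s$--$t$ geodesic of a hole in $\Sscr$ meets an $\Sscr$-reducible cut
exactly $m_X(st)$ times and stays shortest for $\ell'$. In particular, good
reductions preserve all geodesics and regularity.
\end{numitem}
\begin{numitem}\label{eq:pack}
Each member of an $\Sscr$-packing is $\Sscr$-reducible, and the other members
form an $\Sscr$-packing for the reduced lengths. Equality holds
in~\eqref{eq:P1} on each edge of a geodesic of a hole in $\Sscr$.
\end{numitem}

Let $G$ be 2-connected. An $\Sscr$-reducible cut has at most two edges on each
hole of $\Sscr$, since otherwise a geodesic inside $X$ would meet a geodesic
inside $V-X$. Split each member of an $\Sscr$-packing into simple cuts, and
keep those that visit a hole of $\Sscr$. This shows that
\begin{numitem}\label{eq:simple}
the cuts of an $\Sscr$-packing can be made simple in $O(n)$ time each, their
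number growing by a factor of at most $|\Sscr|$.
\end{numitem}

The next lemma lets us ignore holes that are fenced off from a cut.

\begin{lemma}\label{lm:fence}
Let $G$ be 2-connected, and let $\Gamma$ be the union of $\bd(H)$ and some
paths that are $H$-geodesics. Let $Z\ne H$ be a face of $\Gamma$. Suppose that
a simple $\{H\}$-reducible cut $\delta X$ visits no face of $G$ inside $Z$.
Then $m_X(uv)=0$ and $d'(uv)=d(uv)$ for all vertices $u,v$ in the closure of
$Z$.
\end{lemma}
\begin{proof}
Build $\Gamma$ from $\bd(H)$ by adding ears that are parts of the given
geodesics. By~\eqref{eq:once} these ears are $\ell'$-shortest. We claim that at
each stage, two vertices in the closure of a face other than $H$ are joined by
an $\ell'$-shortest path within this closure. This is trivial at the start. A
new ear splits one face into two, and any excursion from one part into the
other can be replaced by a piece of the ear. This proves the claim.

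Every edge in the closure of $Z$ is incident with a face of $G$ inside $Z$, so
it is not in $\delta X$. The lemma follows.
\end{proof}

The one-hole case is classical~\cite{HST}; see also~\cite{WW} for the
associated routing problem. We include a proof because we need bounds on both
the time and the number of cuts.

\begin{lemma}\label{lm:one}
If $G$ is 2-connected, an $\{H\}$-packing of $O(n)$ simple cuts, each visiting
$H$, can be found in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Fix a root on $\bd(H)$, and let $f(v)$ be the distance from the root to $v$.
The \emph{slack} of an oriented edge $(u,v)$ is the nonnegative even integer
$\ell(uv)+f(u)-f(v)$. The slacks of the two orientations add up to $2\ell(uv)$.

Walk around $\bd(H)$ from the root to the first edge $e_0=aa'$ of positive
length, so that $f(a)=0$. If there is no such edge, we are done. Lower
$\ell(e_0)$ to $f(a')$, which changes no distance. If the result is zero, go on
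to the next edge of positive length.

Otherwise let $X$ be the set of vertices reachable from $a'$ along oriented
edges of slack zero. Then $a\notin X$. Each vertex outside $X$ is reached from
$a$ by a zero-slack path that avoids $X$, so $\delta X$ is simple. Let
$2\lambda>0$ be the least slack of an edge leaving $X$, and subtract $\delta X$
with weight $\lambda$. The new lengths $\ell'$ are nonnegative. The function
$f$ drops by $\lambda$ on $X$. The slacks of the edges leaving $X$ drop by
$2\lambda$, and the other slacks are unchanged. So each step creates a new zero
slack. There are at most $2|E|$ steps, each taking $O(n)$ time.

It remains to show that the cut is $\{H\}$-reducible. Let $s,t\in V_H$, and
choose an $\ell'$-shortest $s$--$t$ path $Q$ with the fewest edges in
$\delta X$. It suffices to prove that $Q$ has at most one such edge.

Suppose not. Number the edges of $\delta X$ as $e_0,e_1,\dots$ along the dual
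cycle, starting from $H$. Let $e_j=uv$, with $u\notin X$ and $v\in X$, be the
one of largest index on $Q$; then $j\ge1$. Take zero-slack paths $T$ from $a$
to $u$ outside $X$, and $T'$ from $a'$ to $v$ inside $X$. Both are
$\ell'$-shortest. By the choice of $Q$, a subpath of $Q$ with both ends on $T$,
or both on $T'$, avoids $\delta X$.

The cycle formed by $T,e_j,T',e_0$ separates $H$ from $e_1,\dots,e_{j-1}$. Let
$w$ and $w'$ be the first and last vertices of $Q$ on this cycle. Then all
edges of $Q$ in $\delta X$ lie between $w$ and $w'$. So we may assume $w\in T$
and $w'\in T'$. The subpaths $Q[w,u]$ and $Q[v,w']$ avoid $\delta X$. Hence
$e_j$ is the only edge of $Q$ in $\delta X$, a contradiction.
\end{proof}

\section{Reduction I and the proof of Theorem~\ref{tm:any}}\label{sec:redI}

In this section $k$ is arbitrary.

\begin{prop}\label{pr:rho}
Given a clean regular instance, one can find in $O(k^2n^2)$ time a sequence of
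$O(kn)$ good reductions, resulting in lengths $\ell^*$ and distances $d^*$, and
for each hole $H$ a sum $\rho_H$ of at most $k-1$ circular metrics, such that
$\rho_H(e)\le\ell^*(e)$ for all $e\in E$ and $\rho_H=d^*$ on $V_H$.
\end{prop}

The proof has three parts. Fix an owner and witnesses for each spindle.

\medskip\noindent\textbf{The subgraph $G^H$.} For each hole $H$ we construct
2-connected subgraphs $G=G_0\supset G_1\supset\cdots$ that have the same
distances as $G$. The faces of $G_i$ are $H$, some spindles of $G$, and further
faces called \emph{gaps}. In $G_0$ the gaps are the holes other than $H$. We
maintain that all these holes lie in gaps, and that
\begin{numitem}\label{eq:gap}
each edge on the boundary of a gap lies on a geodesic of a hole contained in
that gap.
\end{numitem}
For $G_0$ this holds because every edge is a shortest path, by (C1).

Suppose that $G_i$ has a spindle $F$ with owner $H'\ne H$, and let $\Phi$ be
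the gap containing $H'$. The first and last vertices of the witnesses of $F$
that belong to $G_i$ lie on $\bd(\Phi)$. Join them to the poles of $F$ by
shortest paths in $G_i$. This gives two shortest paths in $G_i$ that have their
ends on $\bd(\Phi)$, differ exactly by $\bd(F)$, and extend to $H'$-geodesics.

Since $G_i$ is 2-connected, its dual has a path from $F$ to $H$ avoiding
$\Phi$. This dual path crosses $\bd(F)$ once. Hence it crosses one of our two
paths an odd number of times, and so it crosses an odd number of times some ear
$P$ of $\bd(\Phi)$ contained in that path. Thus $P$ divides the disc outside
$\Phi$ into two parts, one containing $H$ and the other containing $F$.

Let $\Omega$ be the closure of the part containing $F$. Form $G_{i+1}$ by
deleting all vertices and edges in $\Omega$ that are not on $P$. The gap $\Phi$
grows and absorbs the faces in $\Omega$. All faces are still bounded by cycles.
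Distances are preserved because $P$ is shortest, and~\eqref{eq:gap} still
holds.

Each step takes $O(n)$ time and removes a spindle. Let $G^H$ be the final
graph. It has at most $k-1$ gaps, and all its spindles are owned by $H$.

\medskip\noindent\textbf{Private cuts.} Find an $\{H\}$-packing in $G^H$ by
Lemma~\ref{lm:one}. Call a member \emph{$H$-private} if it visits no gap. Its
dual cycle then consists of faces of $G$, so it is also a simple cut of $G$.
\emph{Reduction~I} subtracts the private cuts of all holes, one at a time.

\begin{lemma}\label{lm:private}
Each of these subtractions is a good reduction. An $H$-private cut separates no
terminal pair of a hole $H'\ne H$ and contains no edge of $G^{H'}$.
\end{lemma}
\begin{proof}
Assume this for the cuts already subtracted, and let $\delta X$ be the next
one, say $H$-private. The lengths on $G^H$ have so far been changed only by
$H$-private cuts. So $\delta X$ is $\{H\}$-reducible in $G^H$,
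by~\eqref{eq:pack}.

Each ear $P$ used in constructing $G^H$ is part of a geodesic, so it is still
shortest. The cut has no edge in the corresponding region $\Omega$. Therefore,
both before and after the subtraction, an excursion into $\Omega$ can be
replaced by a piece of $P$. So $G$ and $G^H$ have the same distances at both
moments, and $\delta X$ is $\{H\}$-reducible in $G$.

For each spindle of $G^H$ take witnesses inside $G^H$, with respect to the
original lengths. They are still $H$-geodesics. Let $\Gamma$ be their union
with $\bd(H)$. Every face visited by $\delta X$ is itself a face of $\Gamma$.
So the cut avoids the face of $\Gamma$ containing any hole $H'\ne H$. By
Lemma~\ref{lm:fence}, it separates no pair on $H'$ and changes no distance on
$H'$. Hence the reduction is good. By~\eqref{eq:once}, $\delta X$ has no edge
on a geodesic of a hole other than $H$.

Finally, consider an edge of $G^{H'}$. If it is incident with $H'$ or with a
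spindle of $G^{H'}$, it lies on an $H'$-geodesic. Otherwise it is incident with
two distinct gaps, and by~\eqref{eq:gap} it lies on geodesics of two distinct
holes. In both cases it is not in $\delta X$.
\end{proof}

\noindent\textbf{Circular metrics.} Let $\ell^*$ be the result of Reduction~I,
and fix $H$. The non-private cuts form an $\{H\}$-packing in $(G^H,\ell^*)$,
and the distances in this graph are given by $d^*$. Assign each of these cuts
to one gap that it visits. Let $a_j$ be the total weight assigned to the $j$th
gap $\Phi_j$; we ignore gaps with $a_j=0$.

A cut of weight $\lambda$ assigned to $\Phi_j$ consists of two dual paths from
$H$ to $\Phi_j$. Send $\lambda$ units of flow along each of them. Let
$g_j(u,v)=-g_j(v,u)$ be the resulting net flow across the oriented edge $(u,v)$
from left to right. The vector function $g=(g_j)$ has these properties:
\begin{numitem}\label{eq:g}
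$\|g(e)\|_1\le\ell^*(e)$ for each edge $e$; the sum of $g_j$ around a face is
$\pm2a_j$ for $H$ and for one gap, and zero for all other faces.
\end{numitem}

We extend $g$ from $G_{i+1}$ to $G_i$, keeping~\eqref{eq:g}. Let $P$ and
$\Omega$ be the ear and the region of that step, and let $u_0$ be an end of
$P$. For vertices $v\in\Omega$ put $\tau(v):=\min\{d^*(u_0v),\ell^*(P)\}$. As
$P$ is $\ell^*$-shortest, $\tau(v)=\ell^*(P[u_0,v])$ for $v\in P$.

Choose integer vectors $h(0),\dots,h(\ell^*(P))$ such that consecutive ones are
at $\|\cdot\|_1$-distance at most 1 and, for $v\in P$, the vector $h(\tau(v))$
is the sum of $g$ along $P[u_0,v]$. This is possible by~\eqref{eq:g}: along
each edge of $P$, change the coordinates one after another and then wait. For
the edges in $\Omega$ define
\[
g(u,v):=h(\tau(v))-h(\tau(u)).
\]
This agrees with $g$ on $P$, and $\|g(u,v)\|_1\le\ell^*(uv)$. The sums around
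the faces in $\Omega$ vanish. Hence the gap $\Phi$ has the same sum before and
after its growth, and~\eqref{eq:g} holds in $G_i$. We evaluate $h$ only at the
points $\tau(v)$, so all extensions for $H$ take $O(kn^2)$ time.

In $G$, the sum of $g_j$ around every cycle is divisible by $2a_j$. So summing
$g_j$ along paths from a fixed vertex defines a map
$\varphi_j:V\to\Zset/2a_j\Zset$. Let $\rho_H$ be the sum of the circular
metrics of these maps. Then $\rho_H(e)\le\|g(e)\|_1\le\ell^*(e)$.

Let $s,t\in V_H$. No flow enters $H$, so $g_j$ has constant sign along
$\bd(H)$. The circular distance between $\varphi_j(s)$ and $\varphi_j(t)$ is
therefore the smaller of the amounts of flow across the two $s$--$t$ arcs of
$\bd(H)$. Every cut assigned to $\Phi_j$ that separates $s$ and $t$ contributes
its weight to both amounts. Summing over $j$ gives $\rho_H(st)\ge d^*(st)$.
This proves Proposition~\ref{pr:rho}.\qed

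\begin{proof}[Proof of Theorem~\ref{tm:any}]
Apply Proposition~\ref{pr:regular}, and then Proposition~\ref{pr:rho} in each
block. For a hole $H$, pull back the metrics $\rho_H$ from the blocks in which
$H$ occurs, and add them. By~\eqref{eq:blocks}, no other hole occurs in two of
these blocks. So the sum, again denoted by $\rho_H$, has at most $k-1$ circular
terms.

Let $c$ be the weighted sum of all the cut-metrics obtained. Then
$c+\rho_H\le\ell$ on $E$ and $c+\rho_H=d$ on $V_H$, for each $H$. Hence
$c+\max_H\rho_H$ satisfies~\eqref{eq:P1} and~\eqref{eq:P2}.
\end{proof}

The same construction gives the subroutine needed below.

\begin{prop}\label{pr:two}
For $k\le2$, an $\Hscr$-packing of $O(n)$ cuts can be found in $O(n^2)$ time.
\end{prop}
\begin{proof}
We may assume that the instance is clean and regular. If it has one hole, use
Lemma~\ref{lm:one}. Let $\Hscr=\{H,H'\}$, and perform Reduction~I. Let $a$ and
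$a'$ be the total weights of the non-private cuts for $H$ and $H'$.
By~\eqref{eq:pack}, $\ell^*(\bd(H))=2a$ and $\ell^*(\bd(H'))=2a'$.

The function $g$ built for $H$ is a dual flow of value $2a$ from $H$ to $H'$
with capacities $\ell^*$. Hence $a\le a'$, and $a=a'$ by symmetry. If $a=0$, we
are done. Otherwise cancel the directed cycles of this flow, in $O(n^2)$ time.
Then $|g|\le2a$, and the residues $\varphi(v)$ are computed by additions and
comparisons.

The flow saturates both boundaries. So for $s,t$ on either hole, the circular
distance between $\varphi(s)$ and $\varphi(t)$ is the length of the shorter
boundary arc, which is at least $d^*(st)$. Thus this one circular metric solves
PMP for $\ell^*$. Decompose it into cuts.
\end{proof}

\section{Reduction II}\label{sec:redII}

From now on $k\in\{3,4\}$. Let $F$ be a spindle in a clean regular instance,
with owner $H$, sides $A,B$, and witnesses $P_A,P_B$ from $s$ to $t$. Let $y$
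be an intermediate vertex of $B$. To \emph{pinch $F$ at $y$} is to replace an
edge $x'x''$ of $A$ by a path $x'yx''$ of the same length, drawn inside $F$, so
that $F$ splits into two spindles with the common pole $y$.

\begin{prop}\label{pr:pinch}
Suppose we are given pairwise edge-disjoint spindles in a clean regular
instance, and an intermediate vertex of a side in each. In $O(n^2)$ time, using
$O(n)$ good reductions, PMP can be reduced to a regular instance whose graph is
obtained by pinching each of these spindles at the given vertex.
\end{prop}

\noindent\textbf{Rungs.} Fix the witnesses of the given spindles. In each of
them, with the notation above, join $y$ to every intermediate vertex $x$ of $A$
by a new edge of length $d(xy)$, called a \emph{rung}. Then tighten all rungs
one by one. There are $O(n)$ of them, so this takes $O(n^2)$ time. The
witnesses remain geodesics.

For the spindle $F$, let $f(v)$ always denote the current distance from $s$ to
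$v$. The pairs $(s,t)$ and $(t,s)$ show that $\theta(xy)\ge|f(x)-f(y)|$. So
every rung becomes tight. Call a rung \emph{settled} if
$\ell(xy)=|f(x)-f(y)|$. A settled rung lies on an $s$--$t$ geodesic, and hence
stays settled under good reductions. Our aim is to settle all rungs.

Consider an unsettled rung $xy$. Take a geodesic $R$ that consists of a path
$R_A$ from a vertex $s'$ to $x$, the rung, and a path $R_B$ from $y$ to a
vertex $t'$. Since $\ell(xy)>0$, the walk $R$ is a path.

Join $s$ and $t$ by a curve inside $H$. Together with $P_A$ and $P_B$, this
curve divides the sphere into three regions: $F$, a region $O_A$ bounded by the
curve and $P_A$, and a region $O_B$ bounded by the curve and $P_B$.

\begin{lemma}\label{lm:cross}
The path $R_A$ avoids $P_B$, and $R_B$ avoids $P_A$. The vertices $s',t'$ lie
on $\bd(H)$, and $s,s',t,t'$ are distinct and occur on it in this cyclic order.
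\end{lemma}
\begin{proof}
If $z$ belongs to both $R_A$ and $P_B$, then
\[
|f(z)-f(y)|=d(zy)=d(zx)+\ell(xy)>|f(z)-f(x)|+|f(x)-f(y)|,
\]
which is impossible. The claim for $R_B$ is symmetric.

It follows that $s'$ is not in the closure of $O_B$, and $t'$ is not in the
closure of $O_A$. Every hole other than $H$ lies within $O_A$ or within $O_B$,
so the hole containing $s'$ and $t'$ is $H$. One $s$--$t$ arc of $\bd(H)$ lies
in the closure of $O_A$ and the other in the closure of $O_B$. This gives the
cyclic order.
\end{proof}

Close $R$ by a curve inside $H$. By the lemma, the resulting closed curve
separates $s$ from $t$; we speak of its \emph{$s$-side} and \emph{$t$-side}.
Each hole other than $H$ lies in exactly one of four \emph{sectors}
$O_A^s,O_A^t,O_B^s,O_B^t$, where $O_A^s$ is the part of $O_A$ on the $s$-side,
and so on.

The paths $P_A,P_B,R$ remain $H$-geodesics under all later good reductions.
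Consider, at any later moment, a simple $\{H\}$-reducible cut $\delta X$ that
contains the rung. By~\eqref{eq:once} applied to $P_A$ and $P_B$, it separates
$s$ from $t$; let $s\in X$. We say that the cut has \emph{type $A$} at this
rung if $x\in X$, and \emph{type $B$} if $y\in X$.

\begin{lemma}\label{lm:sectors}
A cut of type $A$ visits no face in $O_A^s\cup O_B^t$. A cut of type $B$ visits
no face in $O_B^s\cup O_A^t$.
\end{lemma}
\begin{proof}
By symmetry it suffices to show that a cut of type $A$ avoids $O_A^s$.
By~\eqref{eq:once}, the rung is the only edge of $R$ in $\delta X$, so $R_A$
lies in $X$. Also $P_A$ has a unique edge $uv$ in $\delta X$, where $u\in X$
and $v\notin X$. The path $P_A[v,t]$ lies in $V-X$, so it avoids $R_A$. It
avoids $R_B$ by Lemma~\ref{lm:cross}. Hence $v$ is strictly on the $t$-side.

The cut visits $H$. Deleting $H$ from its dual cycle leaves a dual path that
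crosses $R$ only at the rung. So the faces of this path on the $s$-side form a
subpath, which ends with a face inside $F$. To reach $O_A$, this subpath would
have to cross $P_A$, necessarily at $uv$. This is impossible because $v$ is on
the $t$-side.
\end{proof}

Here we use $k\le4$. There are at most three holes besides $H$, so one of the
sets $O_A^t\cup O_B^s$ and $O_A^s\cup O_B^t$ contains at most one of them.
Assign to the rung the type $A$ in the first case, and the type $B$ otherwise.
Assign to it also a two-element set $\Sscr\subset\Hscr$ that contains $H$ and
that hole, if there is one. Then every hole outside $\Sscr$ lies in a sector
avoided by the cuts of the assigned type. Apply Lemma~\ref{lm:fence} to the
union of $\bd(H)$, $P_A$, $P_B$ and $R$. It shows that
\begin{numitem}\label{eq:goodcut}
subtracting a simple $\Sscr$-reducible cut that contains the rung and has the
assigned type is a good reduction.
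\end{numitem}
The assignment takes $O(n)$ time per rung.

\medskip\noindent\textbf{Reduction II.} Go through the at most six two-element
sets $\Sscr\subset\Hscr$. For each, compute an $\Sscr$-packing of $O(n)$ simple
cuts for the current lengths, using Proposition~\ref{pr:two}
and~\eqref{eq:simple}. Subtract every member that has the assigned type at some
rung assigned to $\Sscr$. By~\eqref{eq:pack} and~\eqref{eq:goodcut}, all these
reductions are good. The total time is $O(n^2)$.

\begin{proof}[Proof of Proposition~\ref{pr:pinch}]
Let $xy$ be a rung assigned to $\Sscr$, and consider the moment just after
$\Sscr$ has been processed. The remaining members form an $\Sscr$-packing. Let
$\alpha$ and $\beta$ be the total weights of those of types $A$ and $B$ at this
rung. The packing saturates $R$, $P_A$ and $P_B$, and each member meets each of
these paths at most once. Therefore
\[
\alpha+\beta=\ell(xy)\qquad\text{and}\qquad\alpha-\beta=f(y)-f(x).
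\]
One of $\alpha,\beta$ is zero, so the rung is settled.

After Reduction~II, choose in each given spindle an edge $x'x''$ of $A$ with
$f(x')\le f(y)\le f(x'')$. If $x'$ or $x''$ is a pole, join it to $y$ by a new
edge of length equal to their distance, which is the difference of their
$f$-values. Keep the edges $x'y$ and $yx''$, and delete $x'x''$ and all other
rungs. For each deleted edge, a walk of the same length between its ends
remains. So no distance changes.

Each given spindle has now been split into two spindles. The face on the other
side of $x'x''$ remains a spindle or a hole; in the latter case it acquires the
vertex $y$, which only adds terminal pairs. All edges are tight.
\end{proof}

\section{Elimination of inner faces}\label{sec:elim}

By~\eqref{eq:blocks}, two blocks with three holes each would require $k\ge5$.
So whenever we clean, at most one block has three or more holes. We call it the
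\emph{main instance}, and we solve all other blocks at once by
Proposition~\ref{pr:two}. If there is no main instance, the algorithm stops.

\begin{prop}\label{pr:phase}
If the main instance is regular and has $j\ge1$ spindles, then in $O(n^2)$
time, with an output of $O(n)$ cuts, one can either solve it or reduce it to a
regular main instance with at most $71j/72$ spindles and no more vertices.
\end{prop}
\begin{proof}
Call a vertex of degree at least 3 a \emph{node}. Suppress the vertices of
degree 2. By Euler's formula the resulting graph, which has at most $j+4$
faces, has at most $3(j+2)\le9j$ edges. So there are at most $18j$ incidences
between nodes and faces. At least $j/2$ spindles therefore have at most 35
nodes, and each of them shares edges with at most 35 faces. Greedily choose at
least $j/72$ pairwise edge-disjoint spindles among these, and \emph{mark} them.

Perform the following \emph{round}. In each marked spindle that has a node
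other than a pole, choose such a node. Pinch at all the chosen nodes by
Proposition~\ref{pr:pinch}, and mark both halves of each pinched spindle. Then
clean, letting children inherit marks.

The marked spindles remain pairwise edge-disjoint, and the number of unmarked
spindles in the main instance does not grow. We claim that the largest number
of non-pole nodes on a marked spindle decreases. Pinching changes only the
degrees of the chosen vertices, which were nodes already, and each chosen
vertex becomes a pole of both halves. Cleaning does not increase the count
either. Indeed, the preimage of a non-pole vertex $w$ of a child spindle is
connected and meets a side of the parent in a subpath without poles. If all
vertices of this subpath have degree 2, then so does $w$. Hence each non-pole
node of the child is the image of a non-pole node of the parent.

After at most 35 rounds, all intermediate vertices on the sides $A,B$ of any
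marked spindle $F$ have degree 2. Then $A$ borders a single face
$\Phi_A\ne F$, and $B$ borders a single face $\Phi_B\ne F$. We have
$\Phi_A\ne\Phi_B$, for otherwise the 2-connected graph would be the cycle
$\bd(F)$, which has only two faces.

Replace $A\cup B$ by one path through all their vertices, ordered by distance
from a pole, with the differences of these distances as edge lengths. This can
only shorten distances between an intermediate vertex of $A$ and an
intermediate vertex of $B$. Two such vertices do not form a terminal pair,
since $\Phi_A\ne\Phi_B$. Thus the distances of the terminal pairs are
preserved, the instance stays regular, and $F$ disappears. Do this for all
marked spindles, and clean. Only unmarked spindles remain.

No vertex has been added. Each pinch adds one face, and there are at most $35j$
pinches. So the graph has size $O(n)$ throughout. Each round, including the
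solution of the blocks that split off, takes $O(n^2)$ time and outputs $O(n)$
cuts.
\end{proof}

\section{Final reductions and the proof of Theorem~\ref{tm:four}}\label{sec:final}

For $k\le2$ the theorem follows from Proposition~\ref{pr:two}. Otherwise apply
Proposition~\ref{pr:regular}, and then apply Proposition~\ref{pr:phase}
$O(\log n)$ times. This takes $O(n^2\log n)$ time and outputs $O(n\log n)$
cuts. If a main instance remains, all its faces are holes. We regard each of
its edges $e$ as a path of $\ell(e)$ unit edges, without constructing this
subdivision.

If there are four holes, the subdivided graph is planar with four faces. It
generates $d$, so $d$ is a $4f$-metric, and we take it with weight 1.

If there are three holes, the graph consists of three openly disjoint
$u$--$v$ paths $P_1,P_2,P_3$, of lengths $b_1\le b_2\le b_3$. Suppose
$b_i>b_1$, and put $\alpha:=(b_i-b_1)/2\in\Zset$. Let $d'$ be the metric
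obtained by contracting the initial and final segments of $P_i$ of length
$\alpha$. Let $\rho$ be the circular metric obtained by contracting everything
else. We claim that $d=d'+\rho$.

For two vertices that are not intermediate in $P_i$ this is clear. For two
vertices of the cycle $P_1\cup P_i$, their distance is attained on this cycle,
and the claim holds because the two segments are antipodal on it. Finally, let
$x\in P_i$ have $h:=\ell(P_i[u,x])$, and let $y$ lie on the third path. Then
\[
d(xy)=\min\{h+d(uy),\ b_i-h+d(vy)\},\qquad
\rho(xy)=\min\{h,\ \alpha,\ b_i-h\}.
\]
Since $|d(uy)-d(vy)|\le b_1$, the first term in $d(xy)$ is the minimum when
$h\le\alpha$, and the second when $h\ge b_i-\alpha$. In these two cases, and in
the remaining one, the difference $d(xy)-\rho(xy)$ equals $d'(xy)$.

Decompose $\rho$ into cuts. After doing this for $i=2,3$, all three paths have
the same length $b$, and we finish as in~\cite[Sect.~7]{K18}. Put
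$h(x):=d(ux)$. For $r=1,\dots,\lfloor b/2\rfloor$, define a (2,3)-metric $m_r$
as follows. The sets $\{h<r\}$ and $\{h>b-r\}$ are mapped to the two vertices
of degree 3 in $K_{2,3}$. The remaining parts of $P_1,P_2,P_3$ are mapped to
the three vertices of degree 2. If $b$ is odd, add the cut-metric of
$\{h<b/2\}$.

The sum of these metrics is $|h(x)-h(y)|$ for $x,y$ on the same path, and
$\min\{h(x)+h(y),\,2b-h(x)-h(y)\}$ for $x,y$ on different paths. So it equals
$d$. The metric $m_r$ changes only when $r$ passes one of the $O(n)$ values
$\min\{h(x),b-h(x)\}$. Grouping equal metrics gives $O(n)$ metrics with integer
weights, in $O(n^2)$ time. Theorem~\ref{tm:four} is proved.\qed

\end{document}
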